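\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Information Aggregation without\\ Common Priors or Risk Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovsky (2012) proved that a prediction market learns the value of a `separable' security in every equilibrium, provided that traders are risk neutral and share a prior. We determine what remains of this theorem when either assumption is dropped. In the discounted market, aggregation is guaranteed if and only if the security is `pairwise separable', meaning that every two traders would aggregate it on their own. With two traders, Ostrovsky's theorem therefore holds for all priors and risk attitudes. With three or more, it can fail even if one trader knows the value and the priors are arbitrarily close: there is a Perfect Bayesian Equilibrium in which traders who disagree pay the others, through the market, to reveal nothing. We also give necessary and sufficient conditions for the undiscounted market with risk-averse traders.
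\end{abstract}

\section{Introduction}

A central argument for markets, going back to Hayek (1945), is that prices collect information which no participant holds alone. Strategic traders may prefer to hide what they know, so the argument needs a proof. Ostrovsky (2012) gave one for arbitrary finite information structures. If the traded security is \emph{separable}, as Arrow--Debreu securities and sums of signals are, then its price converges to its value in every Nash equilibrium.

That theorem assumes risk neutrality and a common prior. Both enter at the decisive step, where the traders' profits are added up and bounded by the market maker's loss. They also exclude two ordinary reasons for trading, namely disagreement and hedging. If traders differ in their priors or marginal utilities, all of them can expect to gain from the same trades, and the bound disappears. Which securities then aggregate information? Existing answers require myopic traders or special signal structures. For strategic traders and general information structures the question has, to our knowledge, been open.

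We answer it for Ostrovsky's prediction market, the Market Scoring Rule. Call a security \emph{pairwise separable} if it is separable for every two traders. Our main result, Theorem~\ref{main}, shows that this condition is necessary and sufficient for aggregation in the discounted market, across all priors and utilities.

With two traders the answer is positive: neither of Ostrovsky's assumptions is needed. With three or more it is largely negative. For instance, take any market and add two uninformed traders whose prior expectations differ, by however little. If the discount factor is close to one, there is a Perfect Bayesian Equilibrium whose price path does not depend on the state (Proposition~\ref{silence}). The two newcomers wish to bet with each other, and they can do so only while the value is unknown. They therefore move the price in small cycles, which pay every informed trader more than he could earn from his information. Risk aversion alone can have the same effect, with a common prior, identical utilities and no initial holdings (Proposition~\ref{noholdings}).

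Without discounting, risk-averse traders eventually exhaust their gains from betting, and such payments cannot last. Theorem~\ref{undiscounted} gives the exact conditions in this case. Separability is enough with a common prior and constant absolute risk aversion (CARA). With general utilities, even a weighted sum of three binary signals can fail to aggregate.

\subsection{Literature}

Two lines of work are relevant. The first concerns which securities aggregate information. Separability originates with DeMarzo and Skiadas (1998), and Ostrovsky (2012) and Chen et al.\ (2012) show that it characterizes aggregation among strategic, risk-neutral traders with a common prior. Iyer et al.\ (2014) allow strategic traders to be risk averse, but keep the common prior and assume conditionally independent signals. Chakraborty and Das (2015) and Sethi and Vaughan (2016) study myopic risk-averse traders with different beliefs. Galanis (2025) relates myopic aggregation without a common prior to the verifiability of the security. Closest to us, Galanis et al.\ (2024) show that \emph{strongly separable} securities characterize aggregation under ambiguity aversion. Their class reappears in Theorem~\ref{undiscounted}, but we show that it is not sufficient in the discounted market once priors differ.

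The second line concerns gains from trade and their enforcement. Hirshleifer (1971) observed that public information destroys opportunities to share risk, and Morris (1994) studied when different priors generate trade. In our equilibria these gains finance the suppression of information. We enforce the payments with player-specific punishments, as in Fudenberg and Maskin (1986) and Abreu (1988). Our Nash constructions answer a deviation by repeating the last price, a device used by Galanis and Mikhalishchev (2024). Our positive results take from Ostrovsky (2012) the convergence of public beliefs and the telescoping of scores. The new step is to average the traders' gains as functions of the security's value, which yields a limiting bet between two of them.

Section~\ref{model} sets up the market and Section~\ref{result} states the main result. Section~\ref{classes} compares the classes of securities, and Section~\ref{discount} treats the undiscounted market. Section~\ref{end} discusses the scope of the results. Proofs are in the Appendix.

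\section{The Model}\label{model}

\subsection{Preliminaries}

There are $n\ge2$ traders and a finite state space $\Omega$. Trader $i$ learns which cell of a partition $\Pi_i$ contains the true state $\omega^*$, and the $n$ cells together identify the state. A security is a non-constant function $X:\Omega\to\mathbb R$. Let $I=[\min X,\max X]$.

Trader $i$ has a prior $P_i$, and all priors have the same support. His utility for money $u_i:\mathbb R\to\mathbb R$ is concave and continuously differentiable, with $u_i'>0$. It is CARA if $u_i(t)=-e^{-\gamma_i t}$ for some $\gamma_i>0$. He initially holds $h_i\in\mathbb R$ units of the security. All these data are commonly known.

\subsection{Trading Environment}

Trade follows the Market Scoring Rule of Hanson (2003). The scoring rule is
\[
s(y,x)=G(y)+G'(y)(x-y),\qquad x,y\in I,
\]
where $G$ is twice continuously differentiable on $I$ and $G''>0$. Up to an irrelevant function of $x$, this covers the quadratic rule. It also covers the logarithmic rules, which are positive multiples of $(x-a)\ln(y-a)+(b-x)\ln(b-y)$ with $a<\min X$ and $b>\max X$. Write
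\[
B(x,y)=s(x,x)-s(y,x),\qquad M=\max_{x,y,z\in I}|s(y,x)-s(z,x)|.
\]
The score is affine in $x$, and $B(x,y)\ge0$, with equality only if $x=y$.

The market opens at price $y_0\in I$. In period $k\ge1$, Trader $i(k)\equiv k \pmod n$ publicly sets a price $y_k\in I$. When $X$ is revealed, he is paid $\beta^{k-1}(s(y_k,X)-s(y_{k-1},X))$ for this move, where $0<\beta\le1$. The discount factor, introduced by Dimitrov and Sami (2008), reduces the stakes over time. If the value is $x$, Trader $i$'s wealth after period $k$ is
\[
W_{i,k}(x)=h_ix+\sum_{l\le k:\ i(l)=i}\beta^{l-1}\big(s(y_l,x)-s(y_{l-1},x)\big).
\]

\subsection{The Game}

A strategy maps a trader's cell and the past prices, measurably, to a distribution over $I$. His payoff is $\liminf_k \E_i[u_i(W_{i,k}(X))]$, where $\E_i$ uses his own prior. If $\beta<1$, this is the expected utility of his final wealth $W_{i,\infty}(X)$. A trader can leave the market at any time, by repeating the last price from then on.

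In a Nash equilibrium no trader can raise his payoff by changing his strategy. In a Perfect Bayesian Equilibrium strategies are also optimal after every history, given beliefs that obey Bayes' rule wherever it applies.

\begin{definition}
A strategy profile aggregates information if $y_k\to X(\omega^*)$ in probability.
\end{definition}

Since the priors have the same support, it does not matter whose probability is used.

\subsection{Separable Securities}

\begin{definition}
A false consensus for a set $J$ of traders consists of a number $v$ and measures $(w_i)_{i\in J}$ on $\Omega$, with a common nonempty support on which $X$ is not constant, such that
\[
\sum_{\omega\in C}w_i(\omega)(X(\omega)-v)=0\qquad\text{for all } i\in J \text{ and } C\in\Pi_i .
\]
The security is separable for $J$ if $J$ has no false consensus in which all the measures coincide. It is separable if it is separable for the set of all traders.
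\end{definition}

For risk-neutral traders with a common prior, Ostrovsky (2012) proves that a separable security aggregates information in every Nash equilibrium, and that any other security fails to do so in some equilibrium for some prior.

\subsection{Pairwise Separable Securities}

\begin{example}\label{insider}
The security pays $0$ or $1$, and the rule is quadratic. Trader 3 knows the value. Traders 1 and 2 know nothing, and assign probabilities $0.49$ and $0.51$ to the value $1$. All three are risk neutral.
\end{example}

The security is separable, and Trader 3 could move the price to its value at once. To see why he might not, ignore discounting for a moment. Suppose the others raise the price from $1/2$ to $1/2+d$ and he restores it. In the next round they lower it to $1/2-d$ and he restores it again. He earns $2d^2$ in both states, so the market can be used to pay him cash. Similar cycles let Trader 1 sell the security to Trader 2. Their subjective gains accrue in every round, whereas Trader 3 can reveal his information only once.

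The difficulty is that Traders 1 and 2 cannot determine the value between themselves. This motivates the following definition.

\begin{definition}
A security is pairwise separable if it is separable for $\{i,j\}$ whenever $i\ne j$.
\end{definition}

\section{Main Result}\label{result}

\begin{theorem}\label{main}
Fix the partitions and the security $X$.
\begin{itemize}
\item If $X$ is pairwise separable, then for all priors, utilities, holdings, $s$, $y_0$ and $\beta<1$, every Nash equilibrium aggregates information.
\item If $X$ is not pairwise separable, then for all $s$ and $y_0$, and all $\beta<1$ close enough to $1$, there is a Perfect Bayesian Equilibrium that does not aggregate information, in each of the following environments:
\begin{enumerate}
\item[(a)] risk-neutral traders with suitable priors, which can be fixed arbitrarily close to one another;
\item[(b)] a suitable common prior, common CARA utility and initial holdings.
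\end{enumerate}
\end{itemize}
\end{theorem}

The idea of the first part is as follows. Public beliefs converge, so late trades are nearly independent of private information. Averaged over time, each trader's rescaled future gains become an affine function of $X$. These functions sum to zero, and every type of every trader weakly prefers his function to leaving. Hence there are two traders and a price $v$ such that one values the security at $v$ or more in every cell, and the other at $v$ or less. Pairwise separability allows this only if the value is already public.

The second part follows from a result about given priors.

\begin{proposition}\label{silence}
Let traders be risk neutral. Suppose that, for some traders $i,j$ and some $v$,
\[
\E_i[X\mid \Pi_i(\omega)]<v<\E_j[X\mid\Pi_j(\omega)]
\]
at every state $\omega$ in the support of the priors. Then for all $s$ and $y_0$, and all $\beta<1$ close enough to $1$, there is a Perfect Bayesian Equilibrium with the same deterministic price path in every state.
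\end{proposition}

Nothing is assumed about what the other traders know. The hypothesis is preserved by small changes in the priors that keep their support. It holds with full support in Example~\ref{insider}, and whenever two uninformed traders have different prior expectations.

One might hope to recover Ostrovsky's theorem when risk-averse traders arrive with no reason to trade with each other. This also fails, because the market can create such a reason.

\begin{proposition}\label{noholdings}
Suppose that $X$ is not separable for some pair of traders that includes Trader 1. Let all traders have the same CARA utility, with any coefficient $\gamma>0$, and no initial holdings. There are a common prior, a logarithmic rule and a price $y_0$ such that, for all $\beta<1$ close enough to $1$, some Nash equilibrium does not aggregate information.
\end{proposition}

Here Trader 1 corrects a low opening price and thereby acquires a large position. He then resells part of it gradually, and the gains from sharing this risk pay for everyone's silence.

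\section{Classification of Securities}\label{classes}

Two further classes arise without discounting. Both refer to false consensuses for the set of all traders.

\begin{definition}
A security is risk separable if it has no false consensus in which every ratio $w_i/w_j$ is a function of $X$ on the support. It is strongly separable if it has no false consensus at all.
\end{definition}

The second class is that of Galanis et al.\ (2024), in an equivalent form.

\begin{proposition}\label{hierarchy}
The classes are nested:
\[
\text{pairwise separable}\Rightarrow\text{strongly separable}\Rightarrow\text{risk separable}\Rightarrow\text{separable}.
\]
With two traders they coincide. If $n\ge3$, $\Omega$ is a product of $n$ sets and Trader $i$ observes coordinate $x_i$, then no security is pairwise separable. For $\Omega=\{0,1\}^3$:
\begin{itemize}
\item $x_1x_2x_3$ is strongly separable;
\item the majority of $x_1,x_2,x_3$ is risk separable, but not strongly separable;
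\item $4x_1+5x_2+6x_3$ is separable, but not risk separable.
\end{itemize}
\end{proposition}

Pairwise separability thus requires considerable overlap in information: any two traders must jointly know the value.

\section{The Role of Discounting}\label{discount}

When $\beta<1$, positions are bounded, so marginal valuations can remain apart forever. When $\beta=1$, it is risk aversion that limits positions. We assume in this section that $u_i'(t)\to\infty$ as $t\to-\infty$, which holds for CARA utilities. Say that $X$ \emph{always aggregates} in a class of environments if every Nash equilibrium aggregates information, for all priors and utilities in the class and all holdings, $s$ and $y_0$.

\begin{theorem}\label{undiscounted}
Let $\beta=1$.
\begin{itemize}
\item With a common prior and CARA utilities, $X$ always aggregates if and only if it is separable.
\item With a common prior and general utilities, $X$ always aggregates if and only if it is risk separable.
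\item With general priors and utilities, $X$ always aggregates if and only if it is strongly separable.
\end{itemize}
\end{theorem}

Theorems~\ref{main} and~\ref{undiscounted} give the following exact conditions.
\begin{center}
\begin{tabular}{l|l|l}
 & All $\beta<1$ & $\beta=1$\\ \hline
Common prior, CARA & pairwise separable & separable\\
Common prior, general utilities & pairwise separable & risk separable\\
General priors and utilities & pairwise separable & strongly separable
\end{tabular}
\end{center}

\section{Concluding Remarks}\label{end}

Discounting is meant to make traders reveal information early. With three or more traders who disagree or share risk, it can instead allow them to conceal it forever. With two traders, separability guarantees aggregation in every environment that we consider.

Some limits should be noted. Our positive results describe all equilibria and do not assert that one exists. As in Ostrovsky's converse, the priors that establish necessity need not have full support, although Proposition~\ref{silence} covers many priors that do. Proposition~\ref{noholdings} and the converse parts of Theorem~\ref{undiscounted} provide Nash equilibria only. Finally, we do not treat Ostrovsky's second model, in which there are noise traders.

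\appendix
\section{Proofs}

\subsection{Two Lemmas}

\begin{lemma}\label{cycle}
Let $i\ne j$, and let $w_i,w_j$ be measures with the same support $E$. Suppose that the $w_i$-mean of $X$ is at most $v$ on every cell of $\Pi_i$ meeting $E$, and the $w_j$-mean is at least $v$ on every cell of $\Pi_j$ meeting $E$. If $X$ is separable for $\{i,j\}$, then $X=v$ on $E$.
\end{lemma}

\begin{proof}
Call a state of $E$ high if $X>v$ and low if $X<v$. Every high state has a low state in its $\Pi_i$-cell, and every low state has a high state in its $\Pi_j$-cell. If either kind exists, following these links gives a cycle of distinct states, alternately high and low. Give each state on the cycle weight $1/|X-v|$. The cycle splits into high--low pairs that lie within cells of $\Pi_i$. It also splits into such pairs within cells of $\Pi_j$. The weighted sum of $X-v$ over each pair is zero. This is a false consensus for $\{i,j\}$ with a single measure.
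\end{proof}

The next lemma shows that small price cycles can deliver any balanced affine transfers.

\begin{lemma}\label{transfers}
Let $v$ be interior to $I$, and let $T_1,\dots,T_n$ be affine functions with sum zero. For $\beta<1$ close to $1$, there is a $2n$-periodic sequence $(z_k)_{k\ge0}$ in $I$ such that, as $\beta\to1$, we have $z_k\to v$ and
\[
V_{i,k}(x):=\sum_{l\ge k:\ i(l)=i}\beta^{l-k}\big(s(z_l,x)-s(z_{l-1},x)\big)\longrightarrow T_i(x),
\]
uniformly in $i$, $k$ and $x\in I$.
\end{lemma}

\begin{proof}
Parametrize prices near $v$ by $p=G'(y)-G'(v)$, and let $\lambda=1/(2G''(v))$. Then
\[
s(y,x)-s(v,x)=p(x-v)-B(v,y)=p(x-v)-\lambda p^2+o(p^2).
\]
Write $T_i(x)=q_i(x-v)+c_i$. Since $\sum_i q_i=\sum_i c_i=0$, there are $n$-periodic sequences $a_k\ge0$ and $b_k$ with
\[
b_k-b_{k-1}=q_{i(k)},\qquad \lambda(a_{k-1}^2-a_k^2)=c_{i(k)}.
\]
Put $\eta=1-\beta^n$, and let $z_k$ be the price with parameter $(-1)^{\lfloor k/n\rfloor}\sqrt\eta\,a_k+\eta b_k$. Then
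\[
s(z_k,x)-s(z_{k-1},x)=\sqrt\eta\,d_k(x-v)+\eta T_{i(k)}(x)+o(\eta),
\]
where $d_k$ does not depend on $\beta$ and $d_{k+n}=-d_k$. A trader's successive turns carry weights $(1-\eta)^t$, $t\ge0$. The alternating terms therefore sum to $O(\sqrt\eta)$, and the remaining terms to $T_i(x)+o(1)$. The delay until his first turn contributes a factor tending to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, First Part}

Fix a Nash equilibrium. Let $\PP$ and $\E$ refer to the state and prices when $\omega^*\sim P_1$, and put $r_i=P_i/P_1$ on the common support. Let $\F_k$ be generated by $y_1,\dots,y_k$, and let $\mu_k(\omega)=\PP(\omega^*=\omega\mid\F_k)$ for $k\le\infty$. By martingale convergence, $\mu_k\to\mu_\infty$ almost surely. Let $E$ be the random support of $\mu_\infty$. It contains $\omega^*$ almost surely.

Define
\[
R_{i,k}=\beta^{1-k}(W_{i,\infty}-W_{i,k-1}),\qquad
w_i(\omega)=\mu_\infty(\omega)\,r_i(\omega)\,u_i'\big(W_{i,\infty}(X(\omega))\big).
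\]
Each $R_{i,k}$ is a random affine function, bounded on $I$ by $M/(1-\beta)$. Each $w_i$ has support $E$, and $w_i(\Omega)$ is bounded above and away from zero. For $C\in\Pi_i$, let $m_{i,C}$ be the $w_i$-mean of $X$ on $C$, or $\min X$ if $C$ misses $E$.

\medskip\noindent\emph{Step 1: no type gains by trading once and leaving.} We claim that, for every bounded $\F_\infty$-measurable $\varphi\ge0$,
\begin{equation}\label{ir}
\liminf_{k}\ \E\Big[\varphi\, w_i(C)\Big(R_{i,k}(m_{i,C})-\one_{i(k)=i}\,B(m_{i,C},y_{k-1})\Big)\Big]\ge0 .
\end{equation}
Let $\varphi_k=\E[\varphi\mid\F_{k-1}]$ and $\zeta_k=\E[m_{i,C}\mid\F_{k-1}]$, and put
\[
D_k(x)=\one_{i(k)=i}\big(s(\zeta_k,x)-s(y_{k-1},x)\big).
\]
On any event in $\F_{k-1}$, Trader $i$ with cell $C$ can announce $\zeta_k$ in period $k$, if it is his turn, and then leave. This is not profitable. Integrating over the events $\{\varphi_k>t\}$ gives
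\[
\E\Big[\varphi_k\sum_{\omega\in C}\mu_\infty(\omega)r_i(\omega)\Big(u_i(W_{i,\infty})-u_i(W_{i,k-1}+\beta^{k-1}D_k)\Big)\Big]\ge0,
\]
where the functions are evaluated at $X(\omega)$. Wealth is bounded, and $u_i'$ is uniformly continuous on bounded sets. By the mean value theorem, the difference of utilities is
\[
\beta^{k-1}\big(u_i'(W_{i,\infty})(R_{i,k}-D_k)+o(1)\big),
\]
uniformly. Divide by $\beta^{k-1}$. Since $R_{i,k}-D_k$ is affine, its $w_i$-mean on $C$ is its value at $m_{i,C}$. Finally, $\varphi_k\to\varphi$ and $\zeta_k\to m_{i,C}$ almost surely, so bounded convergence yields \eqref{ir}.

\medskip\noindent\emph{Step 2: the limiting bet.} We have
\begin{equation}\label{sum}
\begin{split}
\sum_iR_{i,k}(x)&=\sum_{t\ge0}\beta^t\big(s(y_{k+t},x)-s(y_{k+t-1},x)\big)\\
&=(1-\beta)\sum_{t\ge0}\beta^ts(y_{k+t},x)-s(y_{k-1},x).
\end{split}
\end{equation}
The first line telescopes in $k$, so its average over $k\le N$ is $O(1/N)$. The two coefficients of $N^{-1}\sum_{k\le N}R_{i,k}$ are bounded. Along a subsequence, they converge weakly in $L^2(\F_\infty)$ for all $i$. The limits define random affine functions $T_i$ with $\sum_iT_i=0$.

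Drop the term $B\ge0$ from \eqref{ir}, average over $k$ and pass to the limit. Since $\varphi$ is arbitrary, almost surely
\begin{equation}\label{accept}
T_i(m_{i,C})\ge0\quad\text{for every } i \text{ and every } C\in\Pi_i \text{ meeting } E .
\end{equation}
Next keep that term and sum \eqref{ir} over $C$ before averaging. Trader $i$ moves in a fraction $1/n$ of the periods, so almost surely
\begin{equation}\label{strict}
\sum_{C}w_i(C)T_i(m_{i,C})\ \ge\ \frac1n\min_{y\in I}\sum_Cw_i(C)B(m_{i,C},y).
\end{equation}

\medskip\noindent\emph{Step 3: the value becomes public.} Fix a realization satisfying these relations, and consider only cells that meet $E$.

Suppose first that every $T_i$ is constant. By \eqref{accept} and $\sum_iT_i=0$, they all vanish. By \eqref{strict}, each trader then has the same mean in all his cells. Lemma~\ref{cycle} applies to any two traders, with $v$ between their means.

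Otherwise, some $T_i$ are strictly increasing and some are strictly decreasing. Among the increasing ones, let $T_j$ have the largest root $v$. By \eqref{accept}, $m_{j,C}\ge v$ for all $C$. Every increasing or constant $T_l$ is nonnegative at $v$. Since the sum is zero, some decreasing $T_i$ has $T_i(v)\le0$. Then \eqref{accept} gives $m_{i,C}\le v$ for all $C$, and Lemma~\ref{cycle} applies again.

In both cases $X$ is constant on $E$, so it equals $x^*=X(\omega^*)$ there almost surely.

\medskip\noindent\emph{Step 4: the price converges.} Now $m_{i,C}=x^*$ whenever $C$ meets $E$. Take $\varphi=1/w_i(\Omega)$ in \eqref{ir}, sum over $C$ and $i$, and use \eqref{sum}. We obtain
\[
\liminf_k\ \E\Big[-(1-\beta)\sum_{t\ge0}\beta^tB(x^*,y_{k+t})\Big]\ge0 .
\]
Hence $\E B(x^*,y_k)\to0$, and $y_k\to x^*$ in probability. \qed

\subsection{Proof of Proposition~\ref{silence}}

Choose $\rho>0$ so that $i$'s conditional expectations are at most $v-\rho$ and $j$'s are at least $v+\rho$. For $A>0$, define
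\begin{equation}\label{bet}
T_l(x)=A\Big(\frac{2\rho}{n}+\one_{l=j}(x-v-\rho)+\one_{l=i}(v-\rho-x)\Big).
\end{equation}
These functions sum to zero, and every type of every Trader $l$ values $T_l$ at $2A\rho/n$ or more. Take $A=n^2M/\rho$. For each Trader $r$, define the transfers that punish him by
\[
T^r_l=T_l+2M(1-n\one_{l=r}).
\]
They also sum to zero. Every type of $r$ values $T^r_r$ at $2M$ or more, and $T^r_l-T^l_l=2nM\ge4M$ for $l\ne r$. Let $z^r$ and $V^r$ be given by Lemma~\ref{transfers} for $(T^r_l)_l$.

\medskip\noindent\emph{Strategies.} Play is governed by a public pair $(r,m)$, initially $(1,1)$. Here $r$ is the punished trader and $m$ is a position in the schedule $z^r$. Call Trader $i(m)$ the owner of the position.
\begin{itemize}
\item If the mover is the owner, he announces $z^r_m$, and the pair becomes $(r,m+1)$.
\item Otherwise he repeats the last price, and the pair is unchanged.
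\item If the mover $l$ does anything else, the pair is unchanged when $l=r$, and becomes $(l,l)$ when $l\ne r$.
\end{itemize}
By induction, the owner is always either the mover or $r$. In particular, $r$ is the owner whenever he moves.

These strategies ignore private information. After every history, let Trader $l$ keep the belief $P_l(\cdot\mid\Pi_l(\omega^*))$. This agrees with Bayes' rule, and treats deviations as independent of the state. Since $\beta<1$, it suffices to check one-period deviations. We divide payments by the current discount weight, omit the argument $X$, and let $y$ be the last price. All $o(1)$ terms are uniform as $\beta\to1$.

\medskip\noindent\emph{The mover is $r$.} Compliance pays $V^r_{r,m}+s(z^r_{m-1})-s(y)$. If he announces some $z\neq z^r_m$, the price stays at $z$ until his next turn, and he receives
\[
s(z)-s(y)+\beta^n\big(V^r_{r,m}+s(z^r_{m-1})-s(z)\big).
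\]
His loss from deviating is $(1-\beta^n)(V^r_{r,m}+s(z^r_{m-1})-s(z))$. For every type, its expectation is at least $(1-\beta^n)(M-o(1))$.

\medskip\noindent\emph{The mover is $l\ne r$.} Compliance pays at least $T^r_l-M-o(1)$, whether or not he is the owner. A deviation to $z$ pays
\[
s(z)-s(y)+\beta^n\big(V^l_{l,l}+s(z^l_{l-1})-s(z)\big)\le T^l_l+2M+o(1).
\]
His loss is at least $M-o(1)$ in every state.

Thus, for $\beta$ close to $1$, every one-period deviation has expected loss at least $(1-\beta^n)M/2$. The equilibrium prices are $z^1_1,z^1_2,\dots$ in every state. \qed

\subsection{Proof of Theorem~\ref{main}, Second Part}

Let $(w,v)$ be a false consensus for $\{i,j\}$ with a single measure. Delete from its support the states with $X=v$. This preserves the false consensus, and every cell of $i$ or $j$ that meets the support now contains values on both sides of $v$.

For (a), fix $a>0$. Put $a_i=a$, $a_j=-a$ and $a_l=0$ otherwise, and let $P_l\propto we^{-a_lX}$. The mean of a non-constant variable is strictly increasing in an exponential tilt. Hence Proposition~\ref{silence} applies. Its equilibrium does not aggregate information, because $X$ is not constant on the support. The priors approach one another as $a\to0$.

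For (b), fix $\beta$ as in (a). Take the common prior proportional to $w$, the CARA coefficient $\gamma$, and holdings $h_l=a_l/\gamma$. Up to a positive affine transformation, Trader $l$ evaluates total trading gains $g$ by the $P_l$-expectation of $(1-e^{-\gamma g})/\gamma$, with $P_l$ as in (a). After every history $|g|\le M/(1-\beta)$, and on this range the derivative in $g$ is $1+O(\gamma)$. The normalized expected loss from any one-period deviation therefore differs from its risk-neutral value by $O(\gamma)$, uniformly. That value is at least $(1-\beta^n)M/2$. For small $\gamma$, the same strategies form a Perfect Bayesian Equilibrium, again with beliefs that never change. \qed

\subsection{Proof of Proposition~\ref{noholdings}}

Let the pair be $\{1,j\}$. As in the previous proof, there are $v$ and a nonempty $E\subseteq\{X\ne v\}$ such that each cell of $1$ or $j$ meeting $E$ contains states of $E$ on both sides of $v$. Let $3\rho=\min_E|X-v|$. Choose a common prior $P$ with support $E$ and so little weight below $v$ that all of $j$'s conditional means exceed $v+2\rho$.

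Use the logarithmic rule with $a=\min X-\theta$ and $b=\max X+1$, where $0<\theta\le1$, and let $y_0=\min X$. Because $v$ is interior, $B(x,v)\le M_0$ for a constant $M_0$ independent of $x$ and $\theta$. Define $T_l$ by \eqref{bet}, with $i=1$ and $2A\rho/n>M_0$, and put
\[
W^*_l=T_l+\one_{l=1}\big(s(v,\cdot)-s(y_0,\cdot)\big).
\]
Rescaling the rule is equivalent to rescaling $\gamma$, so we may take $\gamma$ as small as we like. Choose it so that $j$'s conditional means under $Pe^{-\gamma W^*_j(X)}$ exceed $v+\rho$. The slope of $W^*_1$ tends to infinity as $\theta\to0$. Choose $\theta$ so that Trader 1's conditional means under $Pe^{-\gamma W^*_1(X)}$ are below $v-\rho$. Writing $u$ for the common utility, we then have, for every $l$ and every $C\in\Pi_l$ meeting $E$,
\begin{equation}\label{static}
\E_P\big[u'(W^*_l(X))\,\big(T_l(X)-B(X,v)\big)\mid C\big]>0 .
\end{equation}

Take $z$ and $V$ from Lemma~\ref{transfers}. In period $k$, the mover announces $z_k$ if the announcements so far were $z_1,\dots,z_{k-1}$, and otherwise repeats the last price. Trader $l$'s final wealth on this path is
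\[
W_l=V_{l,1}+\one_{l=1}\big(s(z_0,\cdot)-s(y_0,\cdot)\big),
\]
which tends to $W^*_l$ as $\beta\to1$.

Suppose that he first deviates in period $k$. From then on only he moves the price, so his remaining payments are
\[
\beta^{k-1}\Big[(1-\beta^n)\sum_{t\ge0}\beta^{nt}s(y_{k+nt},X)-s(y_{k-1},X)\Big]\le\beta^{k-1}\big[s(X,X)-s(y_{k-1},X)\big].
\]
On the path they would be $\beta^{k-1}[V_{l,k}(X)+s(z_{k-1},X)-s(y_{k-1},X)]$, also when $k=1$. His final wealth is thus at most
\[
W_l(X)-\beta^{k-1}\big[V_{l,k}(X)-B(X,z_{k-1})\big].
\]
The bracket tends to $T_l(X)-B(X,v)$ uniformly in $k$, and the others' moves tell him nothing about the state. By concavity and \eqref{static}, no deviation is profitable when $\beta$ is close to $1$. Prices are deterministic while $X$ is not constant on $E$, so information does not aggregate. \qed

\subsection{Proof of Proposition~\ref{hierarchy}}

The first implication follows from Lemma~\ref{cycle}, and the others from the definitions. With two traders, separability is pairwise separability, so the four classes coincide.

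If two traders both fail to distinguish two states with different values, the uniform measure on these states gives a false consensus for them. In a product space, $X$ differs at some two states that differ in only one coordinate. When $n\ge3$, two traders do not observe that coordinate.

Now let $\Omega=\{0,1\}^3$. In a false consensus for $x_1x_2x_3$ we have $0<v<1$, so every cell meeting the support contains $(1,1,1)$. The support is then this single state, a contradiction.

For the other two securities, take the six states with one or two coordinates equal to $1$. Every cell contains such states on both sides of $v$, where $v=1/2$ for the majority and $v=15/2$ for the weighted sum. Each trader's weights can be chosen to balance his cells, so neither security is strongly separable. The weighted sum is injective, so all ratios of weights are functions of $X$, and it is not risk separable either.

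A false consensus with a single measure $w$ makes $X-v$ orthogonal under $w$ to $1,x_1,x_2,x_3$. For the weighted sum this forces $X=v$ on the support. For the majority it contradicts $(X-v)(x_1+x_2+x_3-3/2)>0$. Hence both are separable.

Finally, we record an observation that is also used below. \emph{If $w_i\propto\mu e^{-a_iX}$ in a false consensus, then the $a_i$ coincide.} Indeed, summing over cells shows that every $w_i$ has mean $v$, and the mean is strictly decreasing in $a_i$. After rescaling, the measures are therefore equal. Every positive function of a two-valued $X$ is proportional to an exponential, so the majority is risk separable. \qed

\subsection{Proof of Theorem~\ref{undiscounted}}

\emph{Necessity.} Take a false consensus $((w_i),v)$ of the relevant kind. We choose the environment so that $P_i\,u_i'(h_iX)\propto w_i$ for every $i$. In the first and third cases, take $P_i\propto w_i$, CARA utilities and $h_i=0$. In the second, write $w_i=w_1g_i(X)$, and choose $K$ so that each $g_i(x)e^{-Kx}$ is strictly decreasing over the values of $X$ on the support. Take the common prior proportional to $w_1e^{KX}$, holdings $h_i=1$, and admissible utilities with $u_i'(x)=g_i(x)e^{-Kx}$ at these values.

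Let $y_0=v$, and let everyone always repeat the last price. A deviator's wealth after period $k$ is $h_iX+s(y_k,X)-s(v,X)$, where $y_k$ is independent of the state given his cell. For every cell $C$ and price $z$,
\[
\sum_{\omega\in C}w_i(\omega)\big(s(z,X(\omega))-s(v,X(\omega))\big)=-w_i(C)B(v,z)\le0 .
\]
By concavity he cannot gain. This is a Nash equilibrium in which the price stays at $v$.

\medskip\noindent\emph{Sufficiency.} Fix a Nash equilibrium, and define $\PP$, $\E$, $r_i$, $\mu_k$ and $E$ as in the proof of Theorem~\ref{main}. Let $U_{i,k}=\E_i[u_i(W_{i,k}(X))]$ and $U_i=\liminf_kU_{i,k}$. Leaving after period $k$ is not profitable, so $U_{i,k}\le U_i$. Hence $U_{i,k}\to U_i$, and this sequence is bounded below.

\medskip\noindent\emph{Step 1: wealth is bounded in mean.} For every $A>0$ there is $K_A$ with $u_i(t)\le K_A+u_i'(0)t^+-At^-$ for all $i$ and $t$. The ratios $r_i$ are bounded above and away from zero. Taking $A$ large and using the lower bound on $U_{i,k}$, we get
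\[
\E\,W_{i,k}(X)^-\le K+\tfrac12\,\E\,W_{i,k}(X)^+
\]
for a constant $K$. Total wealth $\sum_iW_{i,k}(x)=\sum_ih_ix+s(y_k,x)-s(y_0,x)$ is uniformly bounded. Summing over $i$ therefore gives $\sup_k\E|W_{i,k}(X)|<\infty$. In particular $U_i<\infty$. Moreover,
\[
\E|W_{i,k}(X)|=\E\sum_\omega\mu_\infty(\omega)|W_{i,k}(X(\omega))|,
\]
so the variables $N_k=\max_i\max_{\omega\in E}|W_{i,k}(X(\omega))|$ are bounded in probability.

\medskip\noindent\emph{Step 2: price changes and one-period gains vanish.} Let $i=i(k)$ and $d_k=|y_k-y_{k-1}|$. As a function of $p=G'(y)$, the score has second derivative $-1/G''(y)$. Suppose that Trader $i$ makes half of his intended move, measured in $p$, and then leaves. His wealth is at least $\overline W+cd_k^2$, where $\overline W=(W_{i,k-1}(X)+W_{i,k}(X))/2$ and $c>0$ is a constant. By equilibrium and concavity,
\[
\E_i\big[u_i(\overline W+cd_k^2)-u_i(\overline W)\big]\le U_i-\tfrac12(U_{i,k-1}+U_{i,k})\to0 .
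\]
Since $\overline W$ is bounded in probability, $d_k\to0$ in probability.

Next, with functions evaluated at $X(\omega)$, let
\[
\Gamma_k=\sum_{C\in\Pi_i}\max_{z\in I}\sum_{\omega\in C}\mu_{k-1}(\omega)r_i(\omega)\Big[u_i\big(W_{i,k-1}+s(z,\cdot)-s(y_{k-1},\cdot)\big)-u_i(W_{i,k-1})\Big].
\]
Then $\Gamma_k\ge0$. Announcing the least maximizer for his cell and leaving is not profitable, so $\E\Gamma_k\le U_i-U_{i,k-1}\to0$. Thus $\varepsilon_t=\sum_{k=tn+1}^{tn+n}(d_k+\Gamma_k)$ tends to zero in probability.

\medskip\noindent\emph{Step 3: limit points.} Fix a history with $\mu_k\to\mu_\infty$. Consider a subsequence of rounds $t$ along which $\varepsilon_t\to0$, $N_{tn}$ is bounded and $y_{tn}\to v$. We claim that $X=v$ on $E$. Note that all prices within these rounds tend to $v$, and that Trader $i$'s wealth just before his move is $W_{i,tn}$.

Suppose that $X$ is not constant on $E$. The affine functions $W_{i,tn}$ are then bounded at two points, so they converge along a further subsequence to affine functions $W_i$. Since $\Gamma_k\to0$, the price $z=v$ maximizes
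\[
\sum_{\omega\in C}\mu_\infty(\omega)r_i(\omega)\,u_i\big(W_i(X(\omega))+s(z,X(\omega))-s(v,X(\omega))\big)
\]
for every $i$ and $C\in\Pi_i$. The derivative at $v$ is $G''(v)\sum_{\omega\in C}w_i(\omega)(X(\omega)-v)$, where $w_i=\mu_\infty r_iu_i'(W_i(X))$. If it were positive, then $v<\max X$ and a higher price would do better. The negative case is symmetric. Hence $((w_i),v)$ is a false consensus.

This contradicts strong separability. With a common prior, $r_i=1$ and the ratios $w_i/w_j$ are functions of $X$, which contradicts risk separability. If utilities are also CARA, then $w_i\propto\mu_\infty e^{-a_iX}$, and the observation in the previous proof contradicts separability.

So $X$ equals a constant $x^*$ on $E$. Suppose that $v>x^*$; the other case is symmetric. The slopes of the $W_{i,tn}$ have a bounded sum. Along a further subsequence, some fixed Trader $i$ therefore has a slope that is bounded below, so his wealth is bounded below at all values $x\ge x^*$. In a cell meeting $E$, let him announce $x^*$ when the last price is $y>x^*$. His payment $s(x^*,x)-s(y,x)$ decreases in $x$, and at $x^*$ it tends to $B(x^*,v)>0$.

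Consider the corresponding sum in $\Gamma_k$. States with $X\le x^*$ contribute nonnegative amounts, and those in $E$ contribute an amount bounded away from zero. States with $X>x^*$ have vanishing probability and bounded utility changes. This contradicts $\Gamma_k\to0$ and proves the claim.

\medskip\noindent\emph{Step 4: the price converges.} Suppose that $\PP(|y_{tn}-X(\omega^*)|>\delta)>\delta$ for some $\delta>0$ and infinitely many $t$. Pass to a subsequence of these rounds on which $\varepsilon_t\to0$ almost surely, and choose $K$ with $\PP(N_{tn}>K)<\delta/2$ for all $t$. With probability at least $\delta/2$, both $|y_{tn}-X(\omega^*)|>\delta$ and $N_{tn}\le K$ hold infinitely often. Since $\omega^*\in E$ almost surely, this contradicts Step 3. Hence $y_{tn}\to X(\omega^*)$ in probability, and by Step 2 so does $y_k$. \qed

\end{document}
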